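\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coroll}{Corollary}

\title{Nonrepetitive colourings of partial $k$-trees: $O(3^{k})$ colours and an optimal layering bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every graph of treewidth at most $k$ has a nonrepetitive colouring with fewer than
$6\cdot 3^{k}$ colours. This lowers the base of the exponential in the bound $4^{k}$ of K\"undgen and
Pelsmajer from 2008. Their bound rests on a lemma that passes from the layers of a shadow-complete
layering to the whole graph at the cost of a factor $4$. We prove that for small shadows the optimal
factor is $3$: if $n$ colours suffice for each layer and shadows have at most $k$ vertices, then
$3n+O(k^{2}\log(n+k))$ colours suffice for the graph, and $(3-\frac{5}{k+2})n-k$ colours can be necessary.
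The method also improves the known bounds for tree-decompositions of bounded adhesion, for strong
products and for online colourings of $k$-trees.
\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Thue \cite{Thu06} states that there are arbitrarily long words on three letters in
which no block is immediately repeated. Alon, Grytczuk, Ha{\l}uszczak and Riordan \cite{AGHR02} carried this
notion over to graphs. A vertex colouring is called nonrepetitive if there is no path whose two halves show
the same sequence of colours, and $\pi(G)$ denotes the least number of colours in such a colouring of $G$.
The large literature on this parameter is surveyed in \cite{Woo21}.

A central role in this theory is played by the graphs of treewidth at most $k$, i.e., by the subgraphs of
$k$-trees. Bar\'at and Varj\'u \cite{BV07} and K\"undgen and Pelsmajer \cite{KP08} proved independently
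that $\pi$ is bounded on this class, and the latter authors obtained
\begin{equation}\label{eq:KP}
   \pi(G)\le 4^{k}.
\end{equation}
This estimate and its variants enter the proofs that planar graphs and graphs excluding a fixed minor have
bounded $\pi$, see \cite{DEJWW20}. How far \eqref{eq:KP} can be lowered is a long-standing problem.
The best published lower bound we know of is $\binom{k+2}{2}$, which comes from star colourings
\cite{ACKKR04}, and it is asked in \cite{DJKW16} whether a polynomial upper bound exists.
To our knowledge the base $4$ has not been improved since 2008.

The factor $4$ comes from the following layering lemma of \cite{KP08}: if $G$ has a shadow-complete layering
(see Section~\ref{sec2}) and each layer is nonrepetitively $n$-colourable, then $\pi(G)\le 4n$. A graph of
treewidth $k$ is handled by applying the lemma $k$ times. In general the factor cannot be replaced by $3$.
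For a tree one has $n=1$, and some trees need four colours (see \cite{Woo21}). For large $n$, Keszegh,
Patk\'os and Zhu \cite{KPZ14} showed that a long path with every vertex blown up to a clique of size $n$ needs
at least $3n+\lfloor n/2\rfloor$ colours.

In this work we show that the base $4$ in \eqref{eq:KP} is not optimal. We prove that
$\pi(G)<6\cdot 3^{k}$, and we improve on \eqref{eq:KP} for every $k\ge5$. The reason is that, in the induction
on $k$, the shadows are much smaller than the number of colours used in a layer, unlike in the two examples
above. In this regime we determine the best constant in the layering lemma: it is exactly $3$.
We do not determine the true growth of $\pi$ in terms of the treewidth.

To obtain the upper bound we separate two tasks, which in \cite{KP08} are both performed by one word on four
letters, free of repetitions and palindromes, that is written along the layers. The first task is to force the
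two halves of a repetitive path to move through the layers in parallel. For this the layer number
modulo $3$ is enough. The second task is to exclude that one half is shifted against the other. We show that this
needs only an additive number of extra colours. The graph is coloured top-down, and each piece of a layer
avoids the colours of a few of the shadows above it, selected by a strategy for a simple game on sets.
Related games, in which the opponent plays single letters, are known from the list version of Thue's theorem,
see \cite{GPZ11,GKM13,Ros26}. In our game he plays sets of size $k$, and a repetition counts as
prevented only if an entire set is forbidden. The lower bound follows from an averaging argument for
asymmetric relations.

\section{Layered graphs and tree-decompositions\label{sec2}}

Graphs are finite and simple unless stated otherwise, and we write $[m]=\{1,\dots,m\}$.
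A \emph{layering} of a graph $G$ is a partition $(V_{0},V_{1},\dots)$ of its vertex set such that the ends of each
edge lie in the same layer or in consecutive layers. We write $\lambda(v)=i$ for $v\in V_{i}$.

A \emph{cone} of depth $i$ is a connected component $H$ of $G[V_{i}\cup V_{i+1}\cup\cdots]$, where the depth is
regarded as part of the data. The \emph{top} of $H$ is the set of its vertices in $V_{i}$, so each vertex
lies in the top of exactly one cone. For $i\ge1$ the \emph{shadow} of $H$ is the set of vertices of $V_{i-1}$
that have a neighbour in $H$. Following \cite{KP08}, the layering is \emph{shadow-complete} if all shadows are
cliques. We call it a \emph{$k$-layering} if all shadows are cliques with at most $k$ vertices.
A cone $H$ of depth $i$ is contained in exactly one cone $H_{h}$ of depth $h$, for each $h\le i$. We call
$H_{0}\supseteq H_{1}\supseteq\dots\supseteq H_{i}=H$ the \emph{chain} of $H$.

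A \emph{tree-decomposition} of $G$ consists of a tree $T$ and bags $B_{x}\subseteq V(G)$, $x\in V(T)$, such
that each edge lies in a bag and the nodes whose bags contain any given vertex form a non-empty subtree.
The graph has \emph{treewidth} at most $k$ if this is possible with bags of size at most $k+1$. As in
\cite{DMW17}, a tree-decomposition is \emph{$k$-rich} if $B_{x}\cap B_{y}$ is a clique of $G$ with at most
$k$ vertices for each edge $xy$ of $T$.

The next lemma connects these notions. It is essentially due to \cite{KP08} for treewidth and to
\cite{DMW17} for rich decompositions. We include a proof because we also need the bound on the size of the shadows.

\begin{lemma}\label{lem:layering}
Let $k\ge1$ and let $G$ have a $k$-rich tree-decomposition $(B_{x})_{x\in V(T)}$. Then $G$ has a
$k$-layering in which each graph $G[V_{i}]$ has a $(k-1)$-rich tree-decomposition, every bag of which
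has at most one vertex or is a proper subset of some $B_{x}$.
\end{lemma}

\begin{proof}
Let $G'\supseteq G$ be obtained by turning every bag into a clique. The components of $G'$ can be treated
separately, so assume that $G'$ is connected. Choose a vertex $r$, root $T$ at a node whose bag contains $r$,
and let $V_{i}$ be the set of vertices at distance $i$ from $r$ in $G'$. This is a layering of $G$.
For a non-root node $x$ let $J_{x}$ be the intersection of $B_{x}$ with the bag of its parent.
We use the standard separation property:
\begin{itemize}
\item[(S)] if $w$ lies in a bag at or below $x$, then every path from $r$ to $w$ in $G'$ meets $J_{x}$.
\end{itemize}

Let $H$ be a cone of depth $i\ge1$. If $i=1$, its shadow is contained in $\{r\}$. Let $i\ge2$. The nodes whose
bags meet $H$ form a subtree. Its highest node $x$ is not the root, since the root bag lies in $V_{0}\cup V_{1}$.
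As $B_{x}$ is a clique of $G'$ that meets $H$, all vertices of $J_{x}$ lie in layers of index at least $i-1$.
A vertex $w$ of the shadow shares a bag with a vertex of $H$, so it lies in a bag at or below $x$.
By (S), a shortest path from $r$ to $w$ meets $J_{x}$, and it can do so only in $w$. Hence the shadow is
contained in $J_{x}$, which is a clique of $G$ with at most $k$ vertices.

For $V_{0}=\{r\}$ we take a single bag. For $i\ge1$ let $T_{i}$ consist of the root and of all nodes $x$
such that $J_{x}$ meets $V_{0}\cup\dots\cup V_{i-1}$. By (S), applied to shortest paths, $T_{i}$ is closed under
taking ancestors. Let $x\notin T_{i}$, and let $y$ be the highest node outside $T_{i}$ on the path from $x$ to the
root. For $v\in B_{x}\cap V_{i}$, a shortest path from $r$ to $v$ can meet $J_{y}$ only in $v$.
Thus $B_{x}\cap V_{i}\subseteq J_{y}$, and $J_{y}$ lies in the bag of the parent of $y$, which belongs to $T_{i}$.
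Therefore the sets $B_{x}\cap V_{i}$, $x\in T_{i}$, form a tree-decomposition of $G[V_{i}]$.
For $x\in T_{i}$, both $B_{x}$ and (if $x$ is not the root) $J_{x}$ contain a vertex outside $V_{i}$.
This gives the remaining assertions.
\end{proof}

\section{Parameters studied and results}

\subsection{Parameters studied}

A \emph{lazy walk} is a sequence of vertices in which consecutive terms are equal or adjacent.
A lazy walk $v_{1},\dots,v_{2t}$, $t\ge1$, is \emph{repetitive} under a colouring $\varphi$ if
$\varphi(v_{j})=\varphi(v_{t+j})$ for all $j\in[t]$. The colouring is \emph{nonrepetitive} if no path is
repetitive. Following \cite{DEJWW20}, it is \emph{strongly nonrepetitive} if every repetitive lazy walk
satisfies $v_{j}=v_{t+j}$ for some $j\in[t]$. The least numbers of colours in such colourings are denoted by
$\pi(G)$ and $\pi^{*}(G)$. We have $\pi(G)\le\pi^{*}(G)$, and neither parameter increases when passing to a subgraph.

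The quantity $\tau(k)$ is the maximum of $\pi^{*}(G)$ over all graphs $G$ of treewidth at most $k$.
It is shown in \cite{DEJWW20} that the proof of \eqref{eq:KP} gives $\tau(k)\le4^{k}$.

The quantity $f(n,k)$ is the maximum of $\pi(G)$ over all graphs $G$ having a $k$-layering with
$\pi(G[V_{i}])\le n$ for all $i$. We define $f^{*}(n,k)$ in the same way, with $\pi^{*}$ in place of $\pi$
in both places. The layering lemma of \cite{KP08} gives $f(n,k)\le4n$.

\subsection{Results}

\subsubsection*{Graphs of bounded treewidth}

\begin{theorem}\label{the1}
Every graph $G$ of treewidth at most $k$ satisfies
\begin{equation*}
   \pi(G)\le\pi^{*}(G)<6\cdot3^{k}.
\end{equation*}
Moreover, $\tau(k)<4^{k}$ for every $k\ge5$.
\end{theorem}

\subsubsection*{The constant in the layering lemma}

\begin{theorem}\label{the2}
Let $n,k\ge1$ and $\ell=\max\{9,\lceil\log_{2}(n+k)\rceil\}$. Then $f(n,k)$ and $f^{*}(n,k)$ are at most
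$3(n+k^{2}\ell)$.
\end{theorem}

\begin{theorem}\label{the3}
For all $n,k\ge1$ there is a graph $G$ with a $k$-layering into three layers, each of which induces a disjoint union of
copies of $K_{n}$, such that
\begin{equation*}
   \pi(G)\ge\Big(3-\frac{5}{k+2}\Big)n-k.
\end{equation*}
\end{theorem}

Since $\pi(K_{n})=\pi^{*}(K_{n})=n$, these two theorems together give the following.

\begin{coroll}\label{cor1}
If $k\to\infty$ and $k^{2}\log n=o(n)$, then $f(n,k)\sim f^{*}(n,k)\sim3n$.
\end{coroll}

\subsubsection*{Bounded adhesion, products and online colourings}

The next theorem should be compared with the bound $4^{k}n$ of \cite{DMW17}, which is the tool used in
\cite{DEJWW20} for graphs excluding a minor or a topological minor.

\begin{theorem}\label{the4}
Let $k\ge0$ and $n\ge1$. If $G$ has a $k$-rich tree-decomposition in which every bag induces a nonrepetitively
$n$-colourable graph, then
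\begin{equation*}
   \pi(G)\le3^{k}\big(n+66\log_{2}(n+1)\big).
\end{equation*}
\end{theorem}

In the first part of the following corollary, $\boxtimes$ denotes the strong product. The previous bounds were
$4q\cdot4^{k}$, see \cite{DEJWW20}, and $4^{k}$, see \cite{KZ20}.

\begin{coroll}\label{cor2}
\textup{(i)} If $G$ is a subgraph of $H\boxtimes P\boxtimes K_{q}$, where $H$ has treewidth at most $k$ and $P$
is a path, then $\pi(G)<24q\cdot3^{k}$.

\textup{(ii)} Let a $k$-tree be grown from $K_{k+1}$ by repeatedly joining a new vertex to a $k$-clique chosen by
an adversary. Then the vertices can be coloured on arrival, from a fixed set of fewer than $6\cdot3^{k}$
colours, so that the colouring is nonrepetitive at all times.
\end{coroll}

\section{Proofs of the results}

\subsection{An avoidance game}

Consider the following game on the ground set $[m]$. In round $i=0,1,2,\dots$ we announce a small set
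$F_{i}\subseteq[m]$, and then an opponent chooses a $k$-element set $A_{i}\subseteq[m]$. For every shift $c$ divisible
by $3$, we want $A_{i-c}\subseteq F_{i}$ to hold at least once in any $c$ consecutive rounds $i\ge c$.
Each shift $c$ thus asks for attention in a fraction $1/c$ of the rounds, and the sum of these fractions diverges.
However, there are only finitely many $k$-element sets, so one such set can serve many large shifts at once.

\begin{lemma}\label{lem:game}
Let $m\ge k\ge1$ and $s\ge1$ be integers with
\begin{equation}\label{eq:cond}
   2^{s-1}\ge(s+2)\binom{m}{k}.
\end{equation}
There is a rule $\Phi$ that assigns to every finite sequence $A_{0},\dots,A_{i-1}$ of $k$-element subsets of
$[m]$ a set $F_{i}=\Phi(A_{0},\dots,A_{i-1})\subseteq[m]$ with $|F_{i}|\le k(\lceil s/3\rceil+1)$, and that
has the following property. For every $\mu\ge0$, every positive multiple $c$ of $3$ and every sequence
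$A_{0},\dots,A_{\mu+2c-2}$, there is an index $i\in I:=\{\mu+c,\dots,\mu+2c-1\}$ with $A_{i-c}\subseteq F_{i}$.
\end{lemma}

\begin{proof}
Write $c=3d$. The set $F_{i}$ will be a union of at most $\lceil s/3\rceil+1$ of the sets $A_{0},\dots,A_{i-1}$.

\emph{Small shifts: $1\le d<2^{s}$.} Let $r=\lfloor\log_{2}d\rfloor$. We say that round $i$ \emph{serves} $d$ if
\begin{equation*}
   i\ge3d,\qquad i\equiv r\pmod 3,\qquad i\equiv d\pmod{2^{r}},
\end{equation*}
and in this case we include $A_{i-3d}$ in $F_{i}$. The two congruences define one residue class modulo
$3\cdot2^{r}\le c$, so some round in $I$ serves $d$. For a given $i$, at most $\lceil s/3\rceil$ values
$r\in\{0,\dots,s-1\}$ are congruent to $i$ modulo $3$, and for each of them exactly one
$d\in[2^{r},2^{r+1})$ is congruent to $i$ modulo $2^{r}$. So each round serves at most $\lceil s/3\rceil$ values of $d$.

\emph{Large shifts: $d\ge2^{s}$.} For $v\ge0$ put $L_{v}=2^{s+2v}$, and let $D_{v}$ be the set of the $3L_{v}$
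integers in $[L_{v},4L_{v})$. Each $d\ge2^{s}$ lies in exactly one $D_{v}$. Call round $i$ a \emph{$v$-slot} if
$i\equiv2^{v}\pmod{2^{v+1}}$. Each round is a $v$-slot for at most one $v$. Cut the rounds into the
\emph{$v$-blocks} $[pL_{v},(p+1)L_{v})$, $p\ge0$. Each $v$-block contains exactly $2^{s+v-1}$ $v$-slots.

At the start of the $v$-block $[pL_{v},(p+1)L_{v})$ declare all $d\in D_{v}$ with $3d\le pL_{v}$ to be
\emph{pending}. At each $v$-slot $i$ of this block at which some value is pending, choose a set $X$ such that
$A_{i-3d}=X$ for as many pending $d$ as possible, breaking ties by a fixed order. Include $X$ in $F_{i}$, and
remove these $d$ from the pending values. This step depends only on $A_{0},\dots,A_{i-1}$, and it adds at most one
set to $F_{i}$.

Put $K=\binom{m}{k}$. Each slot removes at least a fraction $1/K$ of the pending values.
By \eqref{eq:cond},
\begin{equation*}
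   2^{s+v-1}/K\ge2^{v}(s+2)\ge(v+1)(s+2)\ge s+2v+2.
\end{equation*}
So the number of values still pending at the end of the block is at most
\begin{equation*}
   3L_{v}\exp\big(-2^{s+v-1}/K\big)\le3\cdot2^{s+2v}e^{-(s+2v+2)}\le3e^{-2}<1.
\end{equation*}
If $d\in D_{v}$, then $I$ has length $3d\ge3L_{v}$ and therefore contains a whole $v$-block. This block starts
at an index at least $\mu+c\ge3d$. Hence $d$ is pending at its start and is removed at one of its slots $i$,
for which $A_{i-c}\subseteq F_{i}$.
\end{proof}

\subsection{Colouring a layered graph}

All our upper bounds are derived from the following statement.

\begin{lemma}\label{lem:main}
Let $n,k,s\ge1$ and $m=n+k(\lceil s/3\rceil+1)$. If \eqref{eq:cond} holds, then $f(n,k)\le3m$ and $f^{*}(n,k)\le3m$.
\end{lemma}

\begin{proof}
Let $G$ have a $k$-layering whose layers are nonrepetitively, respectively strongly nonrepetitively,
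$n$-colourable. Let $\Phi$ be the rule of Lemma~\ref{lem:game}.

\emph{The colouring.} We define labels $\psi(v)\in[m]$, treating the cones in order of increasing depth.
Let $H$ be a cone of depth $i$ with chain $H_{0},\dots,H_{i}$. For $0\le h<i$ the shadow of $H_{h+1}$ lies in
$V_{h}$, so it is already labelled. Let $A(H_{h+1})$ be the set of its labels, filled up to size $k$ with the
smallest elements of $[m]$ not yet in it. Put
\begin{equation*}
   F(H)=\Phi\big(A(H_{1}),\dots,A(H_{i})\big).
\end{equation*}
The set $[m]\setminus F(H)$ has at least $n$ elements. We use $n$ of them to label the top of $H$ so that the
graph it induces is coloured nonrepetitively, respectively strongly nonrepetitively. Finally we define a colouring with
$3m$ colours by
\begin{equation*}
   \varphi(v)=\big(\lambda(v)\bmod3,\ \psi(v)\big).
\end{equation*}

\emph{The shift of a repetitive walk.} Let $v_{1},\dots,v_{2t}$ be a lazy walk that is repetitive under $\varphi$.
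For $1\le j<t$, the numbers $\lambda(v_{j+1})-\lambda(v_{j})$ and $\lambda(v_{t+j+1})-\lambda(v_{t+j})$ lie in
$\{-1,0,1\}$ and are congruent modulo $3$, so they are equal. Hence there is a multiple $c$ of $3$ with
\begin{equation}\label{eq:shift}
   \lambda(v_{t+j})=\lambda(v_{j})+c\qquad\text{for all }j\in[t].
\end{equation}
Reversing the walk changes the sign of $c$, so we may assume $c\ge0$. Let $\mu=\min_{j\in[t]}\lambda(v_{j})$.

\emph{The case $c>0$.} We show that this case cannot occur. By \eqref{eq:shift},
\begin{equation}\label{eq:range}
   \lambda(v_{t})\ge\lambda(v_{t+1})-1=\lambda(v_{1})+c-1\ge\mu+c-1,
\end{equation}
and so $\lambda(v_{2t})\ge\mu+2c-1$. For $0\le i\le\mu+2c-1$ let $H_{i}$ be the cone of depth $i$ that contains
$v_{2t}$. Apply Lemma~\ref{lem:game} to the sequence $A_{h}=A(H_{h+1})$, $0\le h\le\mu+2c-2$, for which
$F_{i}=F(H_{i})$. It gives an index $h$ with $\mu\le h\le\mu+c-1$ and
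\begin{equation}\label{eq:hit}
   A(H_{h+1})\subseteq F(H_{h+c}).
\end{equation}
Let $j$ be the largest index in $[t]$ with $\lambda(v_{j})\le h$; it exists since $\mu\le h$. Then
$\lambda(v_{j})=h$. For $j<t$ this holds because $\lambda(v_{j+1})>h$, and for $j=t$ it follows from
\eqref{eq:range}.

The vertices $v_{j+1},\dots,v_{t}$ lie in layers of index at least $h+1$ by the choice of $j$. The vertices
$v_{t+1},\dots,v_{2t}$ lie in layers of index at least $\mu+c\ge h+1$. So the walk $v_{j+1},\dots,v_{2t}$ lies in
$H_{h+1}$. Therefore $v_{j}$ belongs to the shadow of $H_{h+1}$, and $\psi(v_{j})\in A(H_{h+1})$.

On the other hand, by \eqref{eq:shift} the walk $v_{t+j},\dots,v_{2t}$ starts in $V_{h+c}$ and stays in layers
of index at least $h+c$. So $v_{t+j}$ belongs to the top of $H_{h+c}$, and $\psi(v_{t+j})\notin F(H_{h+c})$.
Since $\psi(v_{j})=\psi(v_{t+j})$, this contradicts \eqref{eq:hit}.

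\emph{The case $c=0$.} Here we argue as in \cite{KP08,DEJWW20}. The walk lies in a single cone $H$ of depth
$\mu$. By \eqref{eq:shift}, its terms in $V_{\mu}$ form a subsequence
\begin{equation*}
   W=(v_{j_{1}},\dots,v_{j_{p}},v_{t+j_{1}},\dots,v_{t+j_{p}}),\qquad 1\le j_{1}<\dots<j_{p}\le t,\quad p\ge1.
\end{equation*}
Two consecutive terms of $W$ are either consecutive in the original walk, or they both lie in the shadow of the cone
of depth $\mu+1$ that contains the part of the walk between them. In both cases they are equal or adjacent.
Thus $W$ is a lazy walk in the top of $H$, and it is repetitive under $\psi$.

If the original walk is a path, then so is $W$, which is impossible when $\psi$ is nonrepetitive on the top of $H$.
If $\psi$ is strongly nonrepetitive there, then $v_{j_{a}}=v_{t+j_{a}}$ for some $a$. This proves both assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the2}]
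Take $s=3(k\ell-1)$ in Lemma~\ref{lem:main}, so that $m=n+k^{2}\ell$. We have $m/k\le(n+k)\ell$, $n+k\le2^{\ell}$
and $e\ell\le2^{\ell}$. Hence $\binom{m}{k}\le(em/k)^{k}\le2^{2k\ell}$. Since $k\ell\ge9$, we also have
$s+2=3k\ell-1\le2^{k\ell-4}$. The product of these two bounds is $2^{3k\ell-4}=2^{s-1}$, which gives \eqref{eq:cond}.
\end{proof}

\subsection{Graphs of bounded treewidth}

In this subsection and in Subsection~\ref{ssec45} we use the sums
\begin{equation}\label{eq:sums}
   \sum_{j\ge1}\frac{j^{2}}{3^{j-1}}=\frac{9}{2},\qquad\sum_{j\ge1}\frac{j^{3}}{3^{j-1}}=\frac{99}{8}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{the1}]
Let $G$ have treewidth at most $k\ge1$. Take a tree-decomposition with bags of size at most $k+1$ in which
adjacent nodes have different bags, and add edges so that all bags become cliques. The decomposition is now
$k$-rich. By Lemma~\ref{lem:layering}, the enlarged graph has a $k$-layering whose layers have treewidth at most
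$k-1$. Consequently,
\begin{equation}\label{eq:rec}
   \tau(k)\le f^{*}(n,k)\qquad\text{whenever }\tau(k-1)\le n.
\end{equation}

For $k\le4$ we use the bound $\tau(k)\le4^{k}<6\cdot3^{k}$ of \cite{DEJWW20}. Define $N_{4}=256$ and
$N_{k}=3\big(N_{k-1}+k^{2}(k-1)\big)$ for $k\ge5$. By \eqref{eq:sums},
\begin{equation*}
   \frac{N_{k}}{3^{k}}=\frac{256}{81}+\sum_{j=5}^{k}\frac{j^{3}-j^{2}}{3^{j-1}}
   <\frac{256}{81}+\frac{63}{8}-\Big(\frac{4}{3}+2+\frac{16}{9}\Big)=5.924\ldots<6.
\end{equation*}
We show $\tau(k)\le N_{k}$ by induction. For $k\ge5$ take $n=N_{k-1}$ and $s=3(k^{2}-k-1)$ in
Lemma~\ref{lem:main}. Then $m=N_{k}/3<2\cdot3^{k}$, and so
\begin{equation*}
   \binom{m}{k}\le\frac{2^{k}}{k!}\,3^{k^{2}}\le2^{1.6k^{2}},\qquad s+2\le3k^{2}\le2^{3k}.
\end{equation*}
Since $1.6k^{2}+3k\le3k^{2}-3k-4=s-1$ for $k\ge5$, condition \eqref{eq:cond} holds. Now \eqref{eq:rec} gives
$\tau(k)\le3m=N_{k}$.

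It remains to compare with $4^{k}$. For $k\ge7$ we have $6\cdot3^{k}<4^{k}$, and for $k=6$ we have
$N_{6}=3744<4^{6}$. For $k=5$ take $n=256$ and $s=42$, so that $m=331$. Then $\binom{331}{5}<2^{35}$ and
$s+2<2^{6}$, so \eqref{eq:cond} holds and $\tau(5)\le993<4^{5}$.
\end{proof}

\subsection{Optimality of the factor three}

A relation $R$ is \emph{asymmetric} if $xRy$ and $yRx$ never hold together; in particular $xRx$ never holds.

\begin{lemma}\label{lem:asym}
Let $R$ be an asymmetric relation on a set of size $n$, and let $x_{1},\dots,x_{k}$ be independent uniform
random elements of this set. The expected number of elements $y$ with $x_{i}Ry$ for all $i\in[k]$ is at most $n/(k+1)$.
\end{lemma}

\begin{proof}
Let $x_{0}$ be a further independent uniform element. At most one index $j\in\{0,\dots,k\}$ satisfies
$x_{i}Rx_{j}$ for all $i\ne j$. By symmetry, the index $0$ does so with probability at most $1/(k+1)$.
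\end{proof}

\begin{proof}[Proof of Theorem~\ref{the3}]
Let $V_{0}=B$ be a clique of size $n$. For each set $C\subseteq B$ with $1\le|C|\le k$ add a new clique $B_{C}$
of size $n$, and join it completely to $C$. These cliques form $V_{1}$. For each such $C$ and each
$D\subseteq B_{C}$ with $1\le|D|\le k$ add a new clique $B_{C,D}$ of size $n$, and join it completely to $D$.
These cliques form $V_{2}$. The shadows are the sets $C$ and $D$, so this is a $k$-layering.

Let $\varphi$ be a nonrepetitive colouring with colours in $[N]$. It is proper, so each of our cliques
receives $n$ different colours. Let $C$ be the set of values of $k$ independent uniform samples from $B$.
Given $C$, let $D$ be the set of values of $k$ independent uniform samples from $B_{C}$. We show that the colour sets
$\varphi(B)$, $\varphi(B_{C})$ and $\varphi(B_{C,D})$ are nearly disjoint on average.

\emph{Consecutive layers.} For $x,y\in B$ write $xRy$ if $\varphi(y)\in\varphi(B_{C_{1}})$ for some
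$C_{1}$ containing $x$. As $\varphi$ is proper, this implies $y\notin C_{1}$. Suppose that $xRy$ and $yRx$,
witnessed by $C_{1}$ and $C_{2}$. Then $x\ne y$, and $C_{1}\ne C_{2}$ because $y\in C_{2}\setminus C_{1}$.
Let $y'\in B_{C_{1}}$ have colour $\varphi(y)$ and let $x'\in B_{C_{2}}$ have colour $\varphi(x)$. Then $y',x,y,x'$
is a repetitive path, a contradiction. So $R$ is asymmetric. Each $y\in B$ with $\varphi(y)\in\varphi(B_{C})$
satisfies $xRy$ for all $x\in C$. Lemma~\ref{lem:asym} gives the first of the bounds
\begin{equation}\label{eq:near}
   \mathbb{E}\,|\varphi(B)\cap\varphi(B_{C})|\le\frac{n}{k+1},\qquad
   \mathbb{E}\,|\varphi(B_{C})\cap\varphi(B_{C,D})|\le\frac{n}{k+1},
\end{equation}
and the second follows by the same argument applied to $B_{C}$, conditionally on $C$.

\emph{Layers at distance two.} Fix a colour $a\in[N]$. For $x,y\in B$ write $xR_{a}y$ if there are sets
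$C_{1}\subseteq B$ and $D_{1}\subseteq B_{C_{1}}$, as in the construction, with
\begin{equation*}
   x\in C_{1},\qquad y\notin C_{1},\qquad a\in\varphi(D_{1}),\qquad\varphi(y)\in\varphi(B_{C_{1},D_{1}}).
\end{equation*}
Suppose that $xR_{a}y$ and $yR_{a}x$, witnessed by $(C_{1},D_{1})$ and $(C_{2},D_{2})$. Again $x\ne y$ and
$C_{1}\ne C_{2}$. Let $z_{1}\in D_{1}$ and $z_{2}\in D_{2}$ have colour $a$, let $y'\in B_{C_{1},D_{1}}$ have colour
$\varphi(y)$, and let $x'\in B_{C_{2},D_{2}}$ have colour $\varphi(x)$. Then $y',z_{1},x,y,z_{2},x'$ is a repetitive
path, a contradiction. So each $R_{a}$ is asymmetric.

Let $Q_{a}(C)$ be the set of all $y\in B$ with $xR_{a}y$ for every $x\in C$, and let $\alpha$ be the colour of the first
sample from $B_{C}$. Each $y\in B\setminus C$ with $\varphi(y)\in\varphi(B_{C,D})$ lies in $Q_{\alpha}(C)$.
Given $C$, the colour $\alpha$ is uniform on the $n$-element set $\varphi(B_{C})$. By Lemma~\ref{lem:asym},
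\begin{equation}\label{eq:far}
   \mathbb{E}\,|\varphi(B)\cap\varphi(B_{C,D})|\le k+\frac{1}{n}\sum_{a=1}^{N}\mathbb{E}\,|Q_{a}(C)|
   \le k+\frac{N}{k+1}.
\end{equation}

The union of the three colour sets has at most $N$ elements. Its size is at least $3n$ minus the sizes of the three
pairwise intersections. Taking expectations and using \eqref{eq:near} and \eqref{eq:far}, we get
\begin{equation*}
   N\ge3n-\frac{2n}{k+1}-k-\frac{N}{k+1}.
\end{equation*}
This says $(k+2)N\ge(3k+1)n-k(k+1)$, and the theorem follows.
\end{proof}

\subsection{Bounded adhesion, products and online colourings\label{ssec45}}

\begin{proof}[Proof of Theorem~\ref{the4}]
Put $n_{0}=n$ and, for $j\ge1$,
\begin{equation*}
   \ell_{j}=\max\{9,\lceil\log_{2}(n_{j-1}+j)\rceil\},\qquad n_{j}=3(n_{j-1}+j^{2}\ell_{j}).
\end{equation*}
A graph with a $0$-rich tree-decomposition is the disjoint union of the graphs induced by its bags.
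Hence Lemma~\ref{lem:layering} and Theorem~\ref{the2} give $\pi(G)\le n_{k}$ by induction on $k$.

Let $L=\log_{2}(n+1)$, so that $1\le L\le n+1$. We show $n_{k}\le3^{k}(n+66L)$ by induction. If this holds for all
indices below $k$, then for $1\le j\le k$ we have
\begin{equation*}
   n_{j-1}+j\le3^{j-1}(n+66L+1)\le2^{2j+7}(n+1),
\end{equation*}
and so $\ell_{j}\le2j+8+L$. By \eqref{eq:sums},
\begin{equation*}
   \frac{n_{k}}{3^{k}}=n+\sum_{j=1}^{k}\frac{j^{2}\ell_{j}}{3^{j-1}}\le n+\frac{99}{4}+\frac{9}{2}(8+L)\le n+66L.
   \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
It is shown in \cite{DEJWW20} that $\pi^{*}(X\boxtimes P)\le4\pi^{*}(X)$ and
$\pi^{*}(X\boxtimes K_{q})\le q\,\pi^{*}(X)$ for every graph $X$ and every path $P$. Together with
Theorem~\ref{the1} this gives (i).

For (ii) we use the reduction of Keszegh and Zhu \cite{KZ20}. They construct a countable graph $U$, an
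increasing union of finite $k$-trees, into which every growing $k$-tree can be embedded one vertex at a time.
By Theorem~\ref{the1} and K\"onig's lemma, $U$ has a nonrepetitive colouring with $\tau(k)$ colours.
Each new vertex receives the colour of its image in $U$.
\end{proof}

\section{Conclusion}

We have lowered the upper bound for the nonrepetitive chromatic number of graphs of treewidth $k$ from $4^{k}$ to
$6\cdot3^{k}$, and we have shown that $3$ is the optimal constant in the layering lemma when the shadows are small.
The same saving of a factor $4/3$ per level applies to any graph class that is built by iterating shadow-complete
layerings whose shadows are small compared with the number of colours.

Theorem~\ref{the3} is a statement about layerings and gives no exponential lower bound in terms of the treewidth,
since its layers are cliques. It does show that a base below $3$ cannot come from a layering lemma that
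uses only the size of the shadows and the number of colours needed by the layers. Whether the base $3$ is optimal for treewidth remains open.
Our method also gives nothing new for $k\le4$, and so it does not improve the bound for planar graphs in \cite{DEJWW20},
which uses $k=3$. Finally, it would be interesting to determine $f(n,k)$ asymptotically for each fixed $k$,
and to find the range of $k=k(n)$ in which $f(n,k)\sim3n$. By \cite{KPZ14} this range does not include $k=n$.

\end{document}
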